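\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\E{\mathbb{E}}
\def\Var{\operatorname{Var}}

\begin{document}

\title{Unbalanced Uniquely Decodable Code Pairs for the Binary Adder Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When one user of the binary adder channel transmits at a rate approaching one, the largest rate at which the other user can transmit with zero error is unknown. Constructions achieve slightly more than $1/4$, and the best previous upper bound is $0.4228$. In this paper, we lower the upper bound to $0.3616$ for arbitrary, possibly nonlinear, codes. We couple a random codeword of the second user with a uniformly distributed word, one coordinate at a time, so that their difference reveals little about the codeword. The information revealed is controlled by a single monotone function, which measures how well a code symbol can be predicted from a random set of other symbols. This gives a linear programming problem, which we bound by an explicit dual solution. All calculations can be checked by hand.
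\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{n} the binary adder channel, two users each send a bit and the receiver observes the integer sum. If a vanishing average error probability is tolerated, the capacity region is $R_1\le 1$, $R_2\le 1$, $R_1+R_2\le 3/2$ \cite{Ahlswede,Liao}. In particular, the second user can transmit at rate $1/2$ while the first transmits at full rate. Much less is known when no error is allowed. The codes $\A,\B\subseteq\{0,1\}^n$ must then form a \emph{uniquely decodable pair}, which means that the $|\A||\B|$ sums $a+b$ with $a\in\A$ and $b\in\B$ are distinct in $\mathbb{Z}^n$ \cite{Lindstrom,KasamiLin}.

For instance, $\A=\{00,01,10\}$ and $\B=\{00,11\}$ form such a pair. If $\A$ is the whole of $\{0,1\}^n$, then $\B$ has only one word, because every word and its complement add up to the all-one vector. Surprisingly, an arbitrarily small loss in the rate of $\A$ allows $\B$ to have rate close to $1/4$ \cite{KLWY}. It is a long-standing open problem to find the largest such rate, namely
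\[
R^*\triangleq\lim_{\epsilon\downarrow 0}\ \sup\Big\{\tfrac1n\log_2|\B| :\ (\A,\B)\text{ is uniquely decodable},\ |\A|\ge 2^{(1-\epsilon)n}\Big\},
\]
where the supremum is also over the length $n$. The number $R^*$ determines the corner of the zero-error capacity region at $R_1=1$. Our main result is the following, where $h_2$ is the binary entropy function in bits.

\begin{theorem}[Rate bound]\label{thm:main}
Let $0\le\epsilon\le 1/2$ and $\delta=\sqrt{\epsilon\ln 2/2}$. Every uniquely decodable pair of length $n$ with $|\A|\ge 2^{(1-\epsilon)n}$ satisfies
\[
\frac1n\log_2|\B|\le 0.3616+h_2(\delta)+\delta .
\]
In particular, $R^*\le 0.3616$.
\end{theorem}

The idea is as follows. A code of rate close to one is, for entropy purposes, as good as the whole space. Hence a random codeword $X$ of $\B$ must be almost determined by $X-W$ for \emph{every} uniformly distributed word $W$, even one that depends on $X$. The difference displays $X$ only where the two words disagree, so we would like $W$ to agree with $X$ as often as possible. However, a symbol of $X$ that is already predictable from the earlier symbols of $W$ cannot be copied without destroying uniformity. We therefore copy each symbol only weakly. An unpredictable symbol is copied with correlation $1/\sqrt6$, yet the copy helps later predictions no more than revealing the symbol with probability $1/6$. If symbols nevertheless become predictable quickly, then disclosing a few of them makes the remaining ones biased, and this lowers the entropy of $X-W$.

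\subsection{Related Work}

Kasami, Lin, Wei and Yamamura \cite{KLWY} showed that $R^*\ge 1/4$, and Wiman \cite{Wiman} improved this to $0.2563$. On the converse side, van Tilborg \cite{Tilborg} bounded the number of pairs in $\A\times\B$ at each Hamming distance by counting their possible sums and differences. Weldon \cite{Weldon} proved that $R_1\le(1-R_2)\log_2 3$ when $\B$ is systematic. At $R_1=1$ this gives $R_2\le 0.3691$, but the argument does not apply to general codes.

For general codes, Urbanke and Li \cite{UrbankeLi} first separated $R^*$ from $1/2$ by proving $R^*\le 0.4921$. Ordentlich and Shayevitz \cite{OS} obtained $0.4798$ from a variant of the Sauer--Shelah lemma. Austrin, Kaski, Koivisto and Nederlof \cite{AKKN}, motivated in part by algorithms for Subset Sum, proved the bound $0.4228+\sqrt\epsilon$. To our knowledge, this is the best previous result. Their proof combines van Tilborg's bound and an isoperimetric inequality with the observation that $\B$ has a large projection on about half of the coordinates. Lemma~\ref{lem:reduction} and constraint (C2) below are entropy counterparts of these steps. Our improvement comes from the additional constraints (C3).

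We also use several ideas from outside this problem. Marton's transportation inequality \cite{Marton} is the only result that we quote without proof. Lemma~\ref{lem:area} is a form of the area theorem for erasure channels \cite{AKtB}. Generating a uniform vector from successive conditional laws goes back to Rosenblatt \cite{Rosenblatt}. The comparison of noisy observations with erasures, one coordinate at a time, appears in the work of Samorodnitsky \cite{Sam} and of Polyanskiy and Wu \cite{PW}, and a second-moment version is used by Abbe and Boix-Adser\`a \cite{AB}. We prove the version for adaptively chosen channels that we need.

\subsection{Contributions and Organisation}

This paper makes two contributions.
\begin{itemize}
\item A coupling framework: for any binary code, we construct a family of couplings between a random codeword and a uniform word, and we bound the information that their difference carries about the codeword.
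\item A linear programming bound: we express these estimates as linear constraints on one monotone function, and give a dual solution which proves Theorem~\ref{thm:main}. This removes more than a third of the gap between the previous bounds on $R^*$. It does not determine $R^*$.
\end{itemize}

Section~\ref{sec:framework} presents the coupling framework. Section~\ref{sec:bounds} sets up the linear programming problem and proves Theorem~\ref{thm:main}. Section~\ref{sec:conclusion} concludes, and the longer proofs are in the appendices.

\section{Uniquely Decodable Pairs -- Coupling Framework}\label{sec:framework}

In this section, we first replace the code $\A$ by the whole space. We then introduce the prediction profile of $\B$, and finally construct and analyse the coupling.

From now on the alphabet is $\{-1,1\}$. This affine change does not affect unique decodability. We fix a pair $(\A,\B)$ as in Theorem~\ref{thm:main} and let $X=(X_1,\dots,X_n)$ be uniform on $\B$. For $S\subseteq[n]=\{1,\dots,n\}$, we write $X_S=(X_i,\ i\in S)$. Entropies are in nats, $h$ is the binary entropy function in nats, and
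\[
\eta\triangleq h(\delta)+\delta\ln 2 .
\]
A $\{-1,1\}$-valued variable with mean $v$ has entropy $\ln2-\phi(v)$, where
\begin{equation}\label{eq:phi}
\phi(v)=\sum_{j\ge1}\frac{v^{2j}}{2j(2j-1)}\ \ge\ \frac{v^2}{2}.
\end{equation}

\subsection{Uniform Partners}

\begin{definition}[Uniform partner]
A \emph{uniform partner} of $X$ is a random vector $W$, jointly distributed with $X$, whose marginal law is uniform on $\{-1,1\}^n$. Its \emph{difference} is $Z=(X-W)/2$.
\end{definition}

Thus $Z_i=X_i$ if $W_i\ne X_i$, and $Z_i=0$ otherwise.

\begin{lemma}\label{lem:reduction}
Every uniform partner satisfies $H(X)\le I(X;Z)+n\eta$.
\end{lemma}

\begin{proof}
Marton's inequality \cite{Marton} states that any law $P$ and any product law $Q$ on $\{-1,1\}^n$ have a coupling with expected Hamming distance at most $\sqrt{nD(P\|Q)/2}$. Let $Q$ be uniform on $\{-1,1\}^n$ and let $P$ be uniform on $-\A$, so that $D(P\|Q)\le\epsilon n\ln2$. Drawing $W'$ given $W$ according to this coupling, we obtain a random word $W'\in-\A$ whose expected distance from $W$ is at most $\delta n$.

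The vector $X-W'$ is the sum of $X\in\B$ and a word of $\A$, so it determines $X$. Hence $X$ is a function of $Z$ and $W-W'$. With $\delta_i=\Pr(W_i\neq W_i')$, we get
\[
H(X|Z)\le H(W-W')\le\sum_{i=1}^n\big(h(\delta_i)+\delta_i\ln2\big)\le n\eta,
\]
where the last step uses concavity and $\delta\le1/2$.
\end{proof}

\begin{example}
Suppose $\B$ is systematic with information set $K$, so that $|\B|=2^{|K|}$ and $X_K$ is uniform. Let $W_K=X_K$, and fill the other coordinates of $W$ with independent uniform signs. Then $Z$ reveals $X$ on a random half of the coordinates outside $K$, and $I(X;Z)\le\frac12(n-|K|)\ln2$. As $\epsilon\to0$, Lemma~\ref{lem:reduction} bounds the rate by $1/3$. The difficulty with a general code is that it need not have an information set.
\end{example}

\subsection{Prediction Profile}

For $t\in[0,1]$, let $S_t$ be a random subset of $[n]$ that contains each element independently with probability $t$.

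\begin{definition}[Prediction profile]
For $i\notin S$, let $P_i(S)=\E\big[(\E[X_i|X_S])^2\big]$. The \emph{prediction profile} of $\B$ is
\[
M(t)\triangleq\frac1n\sum_{i=1}^n\E\,P_i(S_t\setminus\{i\}),\qquad 0\le t\le 1 .
\]
\end{definition}

\begin{remark}\label{rem:monotone}
The profile is a polynomial in $t$ and is nonnegative on $[0,1]$. By Jensen's inequality, $P_i(S)$ cannot decrease when $S$ is enlarged. Therefore $M$ is nondecreasing on $[0,1]$.
\end{remark}

In the next lemma, $H(X_S)$ is computed for each fixed set $S$ and is then averaged over $S=S_t$.

\begin{lemma}\label{lem:area}
For every $t\in[0,1]$,
\[
\frac1n\,\E\,H(X_{S_t})\le t\ln2-\frac12\int_0^tM(s)\,ds .
\]
\end{lemma}

\begin{proof}
Give each coordinate its own inclusion probability. The average entropy is affine in the probability of coordinate $i$, and its slope is the average of $H(X_{S\cup\{i\}})-H(X_{S\setminus\{i\}})$. Consequently, by \eqref{eq:phi},
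\[
\frac{d}{dt}\,\E\,H(X_{S_t})=\sum_{i=1}^n\E\,H(X_i|X_{S_t\setminus\{i\}})\le n\ln2-\frac n2M(t).
\]
Integrating from $0$ to $t$ proves the lemma.
\end{proof}

\subsection{Sequential Coupling}

For $m\in[-1,1]$, define
\[
c(m)\triangleq\frac{1-m^2/10}{\sqrt6}.
\]
The function $(1-m^2/10)(1+m)$ is increasing on $[0,1]$ and equals $1.8$ at $m=1$. Hence
\begin{equation}\label{eq:range}
c(m)^2(x-m)^2\le 0.54\qquad\text{for all }x,m\in[-1,1].
\end{equation}

\begin{definition}[Sequential coupling]\label{def:coupling}
Fix a set $T\subseteq[n]$ and a linear order on its complement $\bar T$. For $i\in\bar T$, let $K_i$ be the set of elements of $\bar T$ that precede $i$. The symbols $W_i$, $i\in\bar T$, are generated in this order. At coordinate $i$, put
\[
\mu_i=\E[X_i|X_T],\qquad m_i=\E[X_i|X_T,W_{K_i}],
\]
and draw $W_i\in\{-1,1\}$ according to
\begin{equation}\label{eq:channel}
\Pr(W_i=w\,|\,X,W_{K_i})=\frac{1+w\,c(m_i)(X_i-m_i)}{2}.
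\end{equation}
Finally, $W_T$ is drawn uniformly and independently of everything else.
\end{definition}

By \eqref{eq:range}, equation \eqref{eq:channel} defines a probability distribution.

\begin{lemma}\label{lem:uniform}
The vector $W$ is uniform and independent of $X_T$. In particular, it is a uniform partner of $X$.
\end{lemma}

\begin{proof}
For $i\in\bar T$, we have $\E[W_i|X_T,W_{K_i}]=c(m_i)(m_i-m_i)=0$. So each $W_i$ is a uniform sign given $X_T$ and the earlier symbols. The remaining part $W_T$ is uniform and independent by construction.
\end{proof}

The first property of the coupling is that the earlier symbols of $W$ are of limited use for prediction.

\begin{theorem}[Comparison with erasures]\label{thm:compare}
Let $J$ be a random subset of $[n]$ that contains each element independently with probability $1/6$. For every $i\in\bar T$,
\[
\E[m_i^2]\le\E\,P_i\big(T\cup(J\cap K_i)\big).
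\]
\end{theorem}

Theorem~\ref{thm:compare} is proved in Appendix~\ref{app:compare}. The second property bounds the information in the difference $Z$.

\begin{theorem}[Information in the difference]\label{thm:info}
The sequential coupling satisfies
\[
I(X;Z)\le H(X_T)+\sum_{i\in\bar T}\Big(0.21+\frac5{24}\,\E[m_i^2]-\frac38\,\E[\mu_i^2]\Big).
\]
\end{theorem}

Theorem~\ref{thm:info} is proved in Appendix~\ref{app:info}.

\begin{remark}
An unpredictable coordinate costs at most $0.21$ nats, or about $0.303$ bits, whereas an independent partner may reveal half a bit. Predictability raises this cost through the term in $m_i$. The part of it that comes from the disclosed symbols $X_T$ is more than repaid by the term in $\mu_i$, since $3/8>5/24$.
\end{remark}

\section{Bounds}\label{sec:bounds}

We now average over the set $T$ and the order, so that only the prediction profile remains. We then use the monotonicity of the profile to reduce the resulting problem to an inequality in one real variable.

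\subsection{Linear Programming Bound}

For $\tau\in[0,1]$, define the linear functional
\[
L_\tau(M)\triangleq-\frac12\int_0^\tau M(t)\,dt-\frac38(1-\tau)M(\tau)+\frac54\int_\tau^{(1+5\tau)/6}M(t)\,dt .
\]

\begin{theorem}[Upper bound]\label{thm:LP}
Let $r^*$ be the supremum of the following problem, whose variables are a real number $r$ and a polynomial $M$.

\medskip
\noindent\underline{Linear Programming Problem (LP)}
\begin{align}
&\textbf{Maximise}\quad r\nonumber\\
&\textbf{subject to}\nonumber\\
&\quad M(0)\ge0\ \text{ and }\ M'(t)\ge0,\qquad\forall t\in[0,1],\tag{C1}\\
&\quad r\le\frac{\ln2}{2}-\frac12\int_0^{1/2}M(t)\,dt,\tag{C2}\\
&\quad r\le\tau\ln2+0.21(1-\tau)+L_\tau(M),\qquad\forall\tau\in[0,1].\tag{C3}
\end{align}
Then $\frac1n\ln|\B|\le r^*+\eta$.
\end{theorem}

\begin{proof}
We show that $r=H(X)/n-\eta$ and the prediction profile of $\B$ are feasible. Constraint (C1) is Remark~\ref{rem:monotone}.

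For (C2), take $W$ uniform and independent of $X$. The set on which $W$ and $X$ disagree has the law of $S_{1/2}$ and is independent of $X$. Hence $I(X;Z)=\E\,H(X_{S_{1/2}})$, and Lemmas~\ref{lem:reduction} and~\ref{lem:area} give (C2).

For (C3), take $T=S_\tau$. Independently, give the coordinates independent labels $s_1,\dots,s_n$ that are uniform on $[0,1]$, and order $\bar T$ by increasing label. For each outcome of these choices, Lemmas~\ref{lem:reduction} and~\ref{lem:uniform} show that $nr$ is at most the right-hand side in Theorem~\ref{thm:info}. We average that expression over $T$ and the labels.

The term $H(X_T)$ is bounded by Lemma~\ref{lem:area}, and the constant terms contribute $0.21(1-\tau)n$. Since the event $i\in\bar T$ is independent of $T\setminus\{i\}$,
\[
\frac1n\,\E\sum_{i\in\bar T}\mu_i^2=(1-\tau)M(\tau).
\]
Finally, condition on $i\in\bar T$ and $s_i=s$, and take $J$ independent of $T$ and the labels. Each $j\ne i$ then belongs to $T\cup(J\cap K_i)$ independently with probability $\tau+(1-\tau)s/6$. By Theorem~\ref{thm:compare},
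\[
\frac1n\,\E\sum_{i\in\bar T}m_i^2\le(1-\tau)\int_0^1M\Big(\tau+\frac{(1-\tau)s}{6}\Big)ds=6\int_\tau^{(1+5\tau)/6}M(t)\,dt .
\]
Adding these contributions gives (C3).
\end{proof}

\begin{example}
Two constraints already improve on $0.4228$. Let $V=\int_0^{1/2}M(t)\,dt$. By (C1), $\int_0^{1/6}M(t)\,dt\le V/3$, so (C3) at $\tau=0$ gives $r\le0.21+\frac5{12}V$. Six times this inequality plus five times (C2) yields $11r\le1.26+\frac52\ln2$. Hence $R^*<0.393$.
\end{example}

\subsection{Bound Simplification via Monotonicity}

To use more of the constraints, we give weight $3$ to (C2), weight $11$ to (C3) at $\tau=0$, and density $32$ to (C3) on $0\le\tau\le1/4$. The total weight is $22$. The constant terms add up to
\[
\frac32\ln2+11(0.21)+\big(\ln2+7(0.21)\big)=3.78+\frac52\ln2 .
\]
Every feasible point therefore satisfies
\begin{equation}\label{eq:dual}
22\,r\le3.78+\frac52\ln2+\mathcal{L}(M),
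\end{equation}
where
\[
\mathcal{L}(M)\triangleq11L_0(M)+32\int_0^{1/4}L_\tau(M)\,d\tau-\frac32\int_0^{1/2}M(t)\,dt .
\]
Because $M$ is monotone, it suffices to test $\mathcal L$ on step functions. Let $\chi_w$ be the indicator function of $[w,1]$.

\begin{proposition}[Dual feasibility]\label{prop:dual}
For every $w\in[0,1]$, we have $\mathcal{L}(\chi_w)\le0$.
\end{proposition}

Proposition~\ref{prop:dual} is proved in Appendix~\ref{app:dual}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(r,M)$ be feasible for (LP). For every $t\in[0,1]$,
\[
M(t)=M(0)\chi_0(t)+\int_0^1M'(w)\chi_w(t)\,dw .
\]
By Fubini's theorem, (C1) and Proposition~\ref{prop:dual},
\[
\mathcal{L}(M)=M(0)\mathcal{L}(\chi_0)+\int_0^1M'(w)\mathcal{L}(\chi_w)\,dw\le0 .
\]
Now \eqref{eq:dual} gives
\[
\frac{r^*}{\ln2}\le\frac{1}{22}\Big(\frac{3.78}{\ln2}+\frac52\Big)<\frac{5.454+2.5}{22}<0.3616 .
\]
Since $\eta/\ln2=h_2(\delta)+\delta$, the result follows from Theorem~\ref{thm:LP}.
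\end{proof}

\begin{remark}
Unique decodability was used only in Lemma~\ref{lem:reduction}. If each channel output is allowed to arise from up to $\ell$ pairs of codewords, that lemma holds with an additional term $\ln\ell$. Theorem~\ref{thm:main} then holds with an additional term $\frac1n\log_2\ell$. The bound $0.3616$ thus applies also to zero-error list decoding with subexponential lists.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

We showed that if one user of the binary adder channel has rate approaching one, then the other cannot exceed rate $0.3616$ with zero error. The proof replaces the larger code by a uniform word, couples this word weakly with a codeword of the smaller code, and bounds the outcome by a linear programming problem in the prediction profile. The parameters of the coupling and the dual weights were chosen for ease of verification and are not optimised. Our improvement concerns rates of the first user close to one, since the error term in Theorem~\ref{thm:main} grows faster with $\epsilon$ than the one in \cite{AKKN}. The exact value of $R^*$, now between $0.2563$ and $0.3616$, remains open.

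\begin{thebibliography}{99}

\bibitem{Ahlswede} R. Ahlswede, ``Multi-way communication channels,'' in \emph{Proc. 2nd Int. Symp. Inf. Theory}, 1971.

\bibitem{Liao} H. Liao, ``Multiple access channels,'' Ph.D. dissertation, University of Hawaii, 1972.

\bibitem{Lindstrom} B. Lindstr\"om, ``Determination of two vectors from the sum,'' \emph{J. Combin. Theory}, vol. 6, 1969.

\bibitem{KasamiLin} T. Kasami and S. Lin, ``Coding for a multiple-access channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 22, 1976.

\bibitem{KLWY} T. Kasami, S. Lin, V. K. Wei, and S. Yamamura, ``Graph theoretic approaches to the code construction for the two-user multiple-access binary adder channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 29, 1983.

\bibitem{Wiman} M. Wiman, ``Improved constructions of unbalanced uniquely decodable code pairs,'' thesis, KTH Royal Institute of Technology, 2017.

\bibitem{Tilborg} H. C. A. van Tilborg, ``An upper bound for codes in a two-access binary erasure channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 24, 1978.

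\bibitem{Weldon} E. J. Weldon, Jr., ``Coding for a multiple-access channel,'' \emph{Information and Control}, vol. 36, 1978.

\bibitem{UrbankeLi} R. Urbanke and Q. Li, ``The zero-error capacity region of the 2-user synchronous BAC is strictly smaller than its Shannon capacity region,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 1998.

\bibitem{OS} O. Ordentlich and O. Shayevitz, ``An upper bound on the sizes of multiset-union-free families,'' \emph{SIAM J. Discrete Math.}, vol. 30, 2016.

\bibitem{AKKN} P. Austrin, P. Kaski, M. Koivisto, and J. Nederlof, ``Sharper upper bounds for unbalanced uniquely decodable code pairs,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, 2018.

\bibitem{Marton} K. Marton, ``A simple proof of the blowing-up lemma,'' \emph{IEEE Trans. Inf. Theory}, vol. 32, 1986.

\bibitem{AKtB} A. Ashikhmin, G. Kramer, and S. ten Brink, ``Extrinsic information transfer functions: Model and erasure channel properties,'' \emph{IEEE Trans. Inf. Theory}, vol. 50, 2004.

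\bibitem{Rosenblatt} M. Rosenblatt, ``Remarks on a multivariate transformation,'' \emph{Ann. Math. Statist.}, vol. 23, 1952.

\bibitem{Sam} A. Samorodnitsky, ``On the entropy of a noisy function,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, 2016.

\bibitem{PW} Y. Polyanskiy and Y. Wu, ``Strong data-processing inequalities for channels and Bayesian networks,'' in \emph{Convexity and Concentration}. Springer, 2017.

\bibitem{AB} E. Abbe and E. Boix-Adser\`a, ``An information-percolation bound for spin synchronization on general graphs,'' \emph{Ann. Appl. Probab.}, vol. 30, 2020.

\end{thebibliography}

\appendices

\section{Proof of Theorem \ref{thm:compare}}\label{app:compare}

We first treat a single observation. Fix $m\in[-1,1]$ and write $c=c(m)$. Let $\xi$ be a $\{-1,1\}$-valued variable with an arbitrary mean $x$, which need not equal $m$. Let $\omega\in\{-1,1\}$ satisfy $\E[\omega|\xi]=c(\xi-m)$, and let $U$ be a bounded variable that is conditionally independent of $\omega$ given $\xi$. We claim that
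\begin{equation}\label{eq:contraction}
\Var\big(\E[U|\omega]\big)\le\frac16\Var\big(\E[U|\xi]\big).
\end{equation}

Write $\E[U|\xi]=\alpha+\beta\xi$. Then $\E[U|\omega]=\alpha+\beta\,\E[\xi|\omega]$, so it suffices to consider $U=\xi$. Since $\omega$ is binary,
\[
\Var\big(\E[\xi|\omega]\big)=\frac{\operatorname{Cov}(\xi,\omega)^2}{\Var(\omega)}=\frac{c^2(1-x^2)^2}{1-c^2(x-m)^2},
\]
where the denominator is positive by \eqref{eq:range}. As $\Var(\xi)=1-x^2$, it is enough to show that $c^2\big(6(1-x^2)+(x-m)^2\big)\le1$. Indeed,
\[
6(1-x^2)+(x-m)^2=6\Big(1+\frac{m^2}5\Big)-5\Big(x+\frac m5\Big)^2\le6\Big(1+\frac{m^2}{10}\Big)^2,
\]
and $c^2$ times the right-hand side equals $(1-m^4/100)^2\le1$. This proves \eqref{eq:contraction}.

Now list $K_i$ in order as $j_1,\dots,j_p$. Take $J$ independent of $(X,W)$, and let $Y_j=X_j$ for $j\in J$ and $Y_j=0$ otherwise. For $0\le l\le p$, put
\[
e_l=\E\Big[\big(\E[X_i\,|\,X_T,W_{j_1},\dots,W_{j_l},Y_{j_{l+1}},\dots,Y_{j_p}]\big)^2\Big].
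\]
Then $e_p=\E[m_i^2]$ and $e_0=\E\,P_i(T\cup(J\cap K_i))$. It remains to prove that $e_l\le e_{l-1}$ for $1\le l\le p$.

Write $j=j_l$, and condition on a value of
\[
G=(X_T,W_{j_1},\dots,W_{j_{l-1}},Y_{j_{l+1}},\dots,Y_{j_p}).
\]
This fixes $m_j$. The tuple $G$ contains no symbol of $W$ generated at or after $j$, and $J$ is independent of $(X,W)$. Hence, given $G$ and $X$, the symbol $W_j$ still has the law \eqref{eq:channel}, which now depends only on $X_j$. We may thus apply \eqref{eq:contraction} under the conditional law, with $(U,\xi,\omega)=(X_i,X_j,W_j)$. It gives
\[
\Var\big(\E[X_i|G,W_j]\,\big|\,G\big)\le\frac16\Var\big(\E[X_i|G,X_j]\,\big|\,G\big)=\Var\big(\E[X_i|G,Y_j]\,\big|\,G\big).
\]
The equality holds because the event $j\in J$ has probability $1/6$ and is independent of $(X,G)$. Adding $(\E[X_i|G])^2$ to both sides and averaging over $G$ yields $e_l\le e_{l-1}$. \hfill$\square$

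\section{Proof of Theorem \ref{thm:info}}\label{app:info}

The vector $Z$ is a function of $(X_T,W_T,Z_{\bar T})$, and $W_T$ is independent of $(X,Z_{\bar T})$. Moreover, given $X$, the vectors $Z_{\bar T}$ and $W_{\bar T}$ determine each other. Therefore
\begin{align}
I(X;Z)&\le H(X_T)+H(Z_{\bar T}|X_T)-H(W_{\bar T}|X)\nonumber\\
&\le H(X_T)+\sum_{i\in\bar T}\Big(H(Z_i|X_T)-H(W_i|X,W_{K_i})\Big).\label{eq:chain}
\end{align}
Fix $i\in\bar T$. By \eqref{eq:channel},
\begin{equation}\label{eq:HW}
H(W_i|X,W_{K_i})=\ln2-\E\,\phi\big(c(m_i)(X_i-m_i)\big).
\end{equation}

To bound $H(Z_i|X_T)$, we use the reference law
\[
Q_\mu(z)=\frac{4^{-|z|}e^{3\mu z/2}}{1+\frac12\cosh(3\mu/2)},\qquad z\in\{-1,0,1\}.
\]
Since $3(2j)!\ge6^jj!$ for all $j\ge1$, a comparison of power series shows that $(2+\cosh u)/3\le e^{u^2/6}$. So the denominator of $Q_\mu$ is at most $\frac32e^{3\mu^2/8}$. By Lemma~\ref{lem:uniform} and \eqref{eq:channel},
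\[
\E[Z_i|X_T]=\frac{\mu_i}2,\qquad
\E|Z_i|=\frac{1-\E[X_iW_i]}2=\frac{1-\E[c(m_i)(1-m_i^2)]}2 .
\]
Entropy is at most cross-entropy, so
\begin{align}
H(Z_i|X_T)&\le-\E\ln Q_{\mu_i}(Z_i)\nonumber\\
&\le\ln\frac32+\frac38\E[\mu_i^2]+(\ln4)\,\E|Z_i|-\frac32\E[\mu_iZ_i]\nonumber\\
&=\ln\frac32+\ln2-(\ln2)\,\E[c(m_i)(1-m_i^2)]-\frac38\E[\mu_i^2].\label{eq:HZ}
\end{align}

For a $\{-1,1\}$-valued variable $\xi$ with mean $m$, define
\[
\Gamma(m)=c(m)(1-m^2)\ln2-\E\,\phi\big(c(m)(\xi-m)\big).
\]
Since $X_i$ has mean $m_i$ given $(X_T,W_{K_i})$, equations \eqref{eq:HW} and \eqref{eq:HZ} bound the $i$th summand in \eqref{eq:chain} by
\[
\ln\frac32-\E\,\Gamma(m_i)-\frac38\E[\mu_i^2].
\]
As $\ln\frac32<0.4055$, the theorem will follow once we show that
\begin{equation}\label{eq:Gamma}
\Gamma(m)\ge0.1955-\frac5{24}m^2\qquad\text{for all }m\in[-1,1].
\end{equation}

For $v^2\le0.54$, the series \eqref{eq:phi} gives
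\[
\phi(v)\le\frac{v^2}2+v^4\Big(\frac1{12}+\frac{0.54}{30}+\frac{0.54^2}{56}+\frac{0.54^3}{90(1-0.54)}\Big)\le\frac{v^2}2+\frac{v^4}9 .
\]
By \eqref{eq:range}, this applies to $v=c(m)(\xi-m)$. Put $y=m^2\in[0,1]$. Then $\E(\xi-m)^2=1-y$ and $\E(\xi-m)^4=(1-y)(1+3y)$. Hence $\Gamma(m)\ge(1-y)\Lambda(y)$, where
\[
\Lambda(y)=\frac{\ln2}{\sqrt6}\Big(1-\frac y{10}\Big)-\frac1{12}\Big(1-\frac y{10}\Big)^2-\frac{1+3y}{324}\Big(1-\frac y{10}\Big)^4 .
\]
We have $\ln2/\sqrt6>0.28297$ and $(1-y/10)^2\le1-0.19y$. Also,
\[
(1+3y)(1-y/10)^4\le(1+3y)(1-0.4y+0.06y^2)\le1+2.6y .
\]
It follows that
\[
\Lambda(y)\ge\Big(0.28297-\frac1{12}-\frac1{324}\Big)-\Big(0.028297-\frac{0.19}{12}+\frac{2.6}{324}\Big)y\ge0.1965-0.0205y .
\]
Finally,
\[
(1-y)(0.1965-0.0205y)-\Big(0.1955-\frac5{24}y\Big)=\frac1{1000}\Big(1-\frac{26}3y+\frac{41}2y^2\Big).
\]
The last quadratic is positive, because $(26/3)^2<82$. This proves \eqref{eq:Gamma}. \hfill$\square$

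\section{Proof of Proposition \ref{prop:dual}}\label{app:dual}

Write $F(w)=\mathcal{L}(\chi_w)$ and $u_+=\max\{u,0\}$. From the definition of $L_\tau$ and $\frac38-\frac5{24}=\frac16$,
\[
L_\tau(\chi_w)=
\begin{cases}
-\frac12(\tau-w)-\frac16(1-\tau)&\text{if }w\le\tau,\\[2pt]
\frac54\big(\frac{1+5\tau}6-w\big)_+&\text{if }w>\tau .
\end{cases}
\]
At $w=0$, every term of $F(w)$ is negative. For $0<w\le1/4$, the negative terms of $F(w)$ add up to $-N(w)$, where
\[
N(w)=32\int_w^{1/4}\Big(\frac{\tau-w}2+\frac{1-\tau}6\Big)d\tau+\frac32\Big(\frac12-w\Big)=\frac{29}{12}-\frac{65}6w+\frac{32}3w^2 .
\]
We distinguish four ranges.

\begin{enumerate}
\item If $0<w\le1/6$, then
\[
F(w)=\frac{55}4\Big(\frac16-w\Big)+40\int_0^w\Big(\frac{1+5\tau}6-w\Big)d\tau-N(w)=-\frac18+\frac{15}4w-34w^2 .
\]
This is negative, since its discriminant is $225/16-17<0$.

\item If $1/6\le w\le1/4$, then $L_0(\chi_w)=0$, and
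\begin{align*}
F(w)&=40\int_{(6w-1)/5}^{w}\Big(\frac{1+5\tau}6-w\Big)d\tau-N(w)\\
&=\frac23(1-w)^2-N(w)=-10\Big(\frac14-w\Big)\Big(\frac7{10}-w\Big)\le0 .
\end{align*}

\item If $1/4\le w\le1/2$, then
\[
F(w)=40\int_0^{1/4}\Big(\frac{1+5\tau}6-w\Big)_+d\tau-\frac32\Big(\frac12-w\Big),
\]
which is convex in $w$. It vanishes at $w=1/4$ by the previous case. It also vanishes at $w=1/2$, because $(1+5\tau)/6\le3/8$ for $\tau\le1/4$. Hence $F(w)\le0$ throughout this range.

\item If $w\ge1/2$, then every term of $F(w)$ is zero.
\end{enumerate}
Thus $F(w)\le0$ for all $w\in[0,1]$. \hfill$\square$

\end{document}
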